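\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{condition}{Condition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\eps{\epsilon}\def\sig{\sigma}\def\Sig{\Sigma}
\def\Cmin{C_{\min}}\def\Cmax{C_{\max}}
\def\Cov{\mathrm{Cov}}\def\Var{\mathrm{Var}}

\title{The limits of debiasing in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study confidence intervals for one coefficient in an $s$-sparse linear model with $p$ Gaussian covariates of unknown covariance. When $s\log p\gg\sqrt n$, their length is governed by a bias whose order is known. We determine how much of this bias can be removed in polynomial time. Let $t=2s\log p/(\Cmin n)$, where $\Cmin$ bounds the smallest eigenvalue of the design from below. We construct intervals of length $t/\sqrt{1-t}$ in standard units. Under the bipartite planted clique conjecture, we prove a lower bound for all polynomial-time intervals which matches this formula as $\log n/\log p$ becomes small. If all signals are strong, the transition at $t=1$ is abrupt. For $t<1$ the oracle interval can be computed efficiently, and for $t>1$ even the sign of a large coefficient cannot. Both limits are computational: exhaustive search does not pay the factor $1/\Cmin$, and with strong enough signals it gives the oracle interval from $O(s)$ observations. The lower bounds follow from one reduction, which makes a nearly isotropic regression with a large signal-to-noise ratio indistinguishable from pure noise.
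\end{abstract}

\section{Introduction}

\subsection{Background}
Assessing the uncertainty of a single coefficient is a basic task in high-dimensional regression. The Lasso \cite{Tib} is not directly suited to it because of its shrinkage. The debiased Lasso \cite{ZZ,vdG,JM14} corrects the shrinkage and is asymptotically normal when $n\gg(s\log p)^2$. Cai and Guo \cite{CG} proved that, with unknown design covariance, the minimax length of confidence intervals is of order $n^{-1/2}+s\log p/n$; see also \cite{JM18}. Li \cite{Li} observed that this lower bound is driven by weak coefficients and showed that a second correction removes the bias caused by the strong ones. If all signals are strong and the irrepresentable condition holds, the required sample size drops to $n\gg s\log p$.

This line of work raises two questions. How much of the bias can be removed by any feasible further correction? And can strong signals also remove the requirement $n\gtrsim s\log p$? We show that both are questions about computation.

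For estimating the whole coefficient vector under an isotropic Gaussian design, about $2s\log p/\log(1+\mathrm{SNR})$ observations suffice \cite{GZ,RXZ}. Efficient algorithms are conjectured to need order $s\log p$, with evidence from the overlap gap property \cite{GZ} and from low-degree polynomials \cite{FP}. Lower bounds against all efficient algorithms are known for ill-conditioned designs \cite{ZWJ,GVV} and in a regime where the signal is not identifiable \cite{GVV}. Others assume the hardness of sparse principal component analysis with a strong negative spike \cite{KKMR,BDT}. Reductions from planted clique to statistical problems were initiated in \cite{BR}. Brennan and Bresler \cite{BB} reached negative spikes from bipartite planted clique, with a spike strength that tends to zero. Xie and Huang \cite{XH} study computational barriers for testing linear functionals with general loadings. Our results concern a single coefficient and well-conditioned designs, and they identify the constants.

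\subsection{The debiased approach}
We observe $n$ independent copies of $(x,y)\in\R^p\times\R$ with
\begin{equation}\label{lm}
y=x^T\beta+\eps,\qquad x\sim N(0,\Sig),\qquad \eps\sim N(0,\sig^2)\ \text{independent of }x .
\end{equation}
The design matrix is $X$, with columns $X_j$. The letters $y$ and $\eps$ also denote the corresponding vectors in $\R^n$. The target is $\beta_1$, and $S=\{j\ge2:\beta_j\ne0\}$ has at most $s$ elements. Let $\tau^2=\Var(x_1\mid x_{-1})$, so that $\sig/\tau$ is the natural unit for $\beta_1$.

Given an initial estimator $\tilde\beta$ and a correction score $w\in\R^n$, a debiased estimator is
\[
\tilde\beta_1+\langle w,y-X\tilde\beta\rangle/\langle w,X_1\rangle .
\]
Suppose that $x_2,\dots,x_p$ have variance at most one and that the eigenvalues of the design are at least $\Cmin$. The usual $\ell_\infty$--$\ell_1$ argument then bounds the remaining bias by a multiple of $t\sig/\tau$, where
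\begin{equation}\label{t}
t=\frac{2s\log p}{\Cmin\,n}.
\end{equation}
When $t\gg n^{-1/2}$, this bias dominates the standard error.

\subsection{Summary of our contributions}
Let $\ell(t)=t/\sqrt{1-t}$. In this summary, $p$ is a large fixed power of $n$, and $n\le s^{2-\delta}$ for some $\delta>0$.

\textbf{(a)} For $t<1$, the shortest confidence interval computable in polynomial time has worst-case length
\[
\frac{\sig}{\tau}\,\ell(t),
\]
up to a factor that tends to one as the power grows (Theorem \ref{thm-length}). For $t\to0$, exhaustive search attains a length of order $(\sig/\tau)s\log p/n$, free of $\Cmin$ (Theorem \ref{thm-it}).

\textbf{(b)} Suppose that $|\beta_j|\ge\sig\sqrt{R/s}$ for all $j\in S$, with $R$ large. If $t<1$, the oracle interval of length $O(n^{-1/2})$ is computable in polynomial time, without the irrepresentable condition. If $t>1$, every polynomial-time estimator can err by order $\sqrt R$, for $R$ up to nearly $s^{1/4}$ (Theorem \ref{thm-strong}). Exhaustive search needs only $n\asymp s\log p/\log R$. Thus the order $s\log p$ required in \cite{Li} is necessary for efficient methods and unnecessary in general.

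\textbf{(c)} Both lower bounds follow from Theorem \ref{thm-hide}. It shows in particular that, below $2s\log p$ observations, a regression with condition number arbitrarily close to one and an arbitrarily large fixed signal-to-noise ratio cannot be told from independent noise.

The upper bounds are unconditional. The lower bounds assume the bipartite planted clique conjecture. When $p$ is a moderate power of $n$, they lose the explicit factor $r(\gamma)$ defined in \eqref{rg}.

\subsection{Notations}
For $T\subseteq\{1,\dots,p\}$, let $T^+=T\cup\{1\}$, let $P_T$ be the projection onto the column space of $X_T$, and let $P_T^\perp=I-P_T$. We write $\|\cdot\|$ for the Euclidean and operator norms. A standard Gaussian array has independent $N(0,1)$ entries. Limits are taken as $s\to\infty$, with $n$ and $p$ depending on $s$. ``With high probability'' means with probability tending to one, uniformly over the parameter space.

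As is customary for Gaussian models, algorithms may use real arithmetic and draw Gaussian variables, and they are given the numerical parameters of the problem. Two sequences of distributions are \emph{indistinguishable} if, for every randomized polynomial-time test, the difference of the acceptance probabilities tends to zero.

\subsection{Organization of the rest of the paper}
Section \ref{sec2} describes the intervals. Section \ref{sec3} states the results and explains the main ideas. Section \ref{sec4} discusses what remains open. The proofs are in Section \ref{sec5} and the Appendix.

\section{Debiasing by joint screening}\label{sec2}
The procedure combines three known ideas. It selects covariates related to either $y$ or $X_1$ \cite{BCH}, makes the score orthogonal to the selected covariates \cite{Li}, and widens the interval by a bound on the bias \cite{CG}. The sharp constant comes from screening the two correlations jointly and iterating. We treat $s$ and $\Cmin$ as known.

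\subsection{The procedure for constructing confidence intervals}\label{sec21}
Fix a small $\eta\in(0,1/2)$ and let $u=\sqrt{2\log p}$. For $T\subseteq\{2,\dots,p\}$, let $r_T=P^\perp_{T^+}y$. The following version is used when $t$ is bounded away from zero.
\begin{enumerate}
\item[(i)] (Scoring) Let $w_T=P_T^\perp X_1/\|P_T^\perp X_1\|$ and $\hat\sig_T=\|r_T\|/\sqrt n$. For $j\ge2$, let $u_j=u$ and
\[
\rho_j(T)=\Big(\langle w_T,X_j\rangle,\ \frac{\langle r_T,X_j\rangle}{\hat\sig_T\sqrt n}\Big).
\]
\item[(ii)] (Screening) Let $V(T)=\{j\ge2:\|\rho_j(T)\|>u_j+3\eta u\}$. Starting from $T_0=\emptyset$, replace $T$ by $T\cup V(T)$ as long as $\sum_{j\in V(T)}\|\rho_j(T)\|^2>\eta^2su^2$.
\item[(iii)] (Interval) At the final $T$, let $w=w_T$, $\hat\sig=\hat\sig_T$ and $\hat\tau=\langle w,X_1\rangle/\sqrt n$. Report
\begin{equation}\label{ci}
\frac{\langle w,y\rangle}{\langle w,X_1\rangle}\ \pm\ (1+7\eta)^2\,\frac{t\hat\sig}{2\hat\tau}.
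\end{equation}
\end{enumerate}

\subsection{The correction score when $t$ is small}\label{sec22}
When $t\to0$, the regression of $X_1$ on the other covariates may involve far more than $s$ of them, and we obtain the score from a convex program.

First set aside $\lfloor\eta n\rfloor$ observations and fit the scaled Lasso \cite{SZ} to them, leaving $\beta_1$ unpenalized. Let $\hat\sig$ be its noise estimate, and let $T_0$ index its $s$ largest coefficients in absolute value among $j\ge2$. From now on, $X$, $y$, $n$ and $t$ refer to the remaining observations. Let $z$ maximize $\langle z,X_1\rangle$ subject to
\begin{equation}\label{score}
\|z\|\le1,\qquad \sum_{j\ge2}\pi_j\le1,\qquad\text{where }\ \pi_j=p^{-1-\eta}\exp\Big\{\frac{\langle z,X_j\rangle^2}{2+2\eta}\Big\}.
\end{equation}
Run Step (ii) from $T_0$ with
\[
\rho_j(T)=\langle r_T,X_j\rangle/(\hat\sig\sqrt n),\qquad u_j=\sqrt{2\log(1/\pi_j)} .
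\]
This is a weighted Bonferroni rule that favors covariates correlated with the score. By construction,
\begin{equation}\label{disk}
\langle z,X_j\rangle^2+u_j^2\le(1+\eta)^2u^2 .
\end{equation}
At the final $T$, let $\Delta_T$ be the shortest vector such that $X_T^T(z+\Delta_T)=0$ and $|\langle\Delta_T,X_j\rangle|\le\eta u$ for all $j\notin T^+$. Report \eqref{ci} with $w=z+\Delta_T$.

\section{Theoretical properties}\label{sec3}
Fix $0<\Cmin<1<\Cmax$ and $K>1$.

\begin{condition}[Gaussian designs]\label{c1}
$\Sig$ is positive definite, $\Sig_{jj}\le1$ for $j\ge2$, $\Cov(x_{-1})\preceq\Cmax I$, and $\Cov(x_{-1}\mid x_1)\succeq\Cmin I$.
\end{condition}
This condition does not depend on the scale of $x_1$. It holds if $\Sig$ has diagonal entries at most one and eigenvalues in $[\Cmin,\Cmax]$.

\begin{condition}[Bounded explained variation]\label{c2}
The covariance matrix of $(x_1,y)$ has determinant at most $K\sig^2\tau^2$.
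\end{condition}
Conditionally on $x_{-1}$, this determinant equals $\sig^2\tau^2$. The condition implies $\Var(x_1)\le K\tau^2$.

Let $\Xi(s)$ be the set of $(\beta,\Sig,\sig)$ with $|S|\le s$ that satisfy both conditions. Let $\Xi_+(s,R)$ be the set with $|S|\le s$, Condition \ref{c1}, a known value of $\sig$, and $\min_{j\in S}|\beta_j|\ge\sig\sqrt{R/s}$. In $\Xi_+(s,R)$ we allow $R$ and $\Cmax$ to grow with $s$.

\begin{condition}[Bipartite planted clique conjecture]\label{c3}
Fix any $\eps_0\in(0,1/2)$ and any integer $H\ge1$. Let $M=m^H$, $k=\lfloor m^{1/2-\eps_0}\rfloor$ and $k'=\lfloor M^{1/2-\eps_0}\rfloor$. As $m\to\infty$, a uniformly random matrix in $\{0,1\}^{m\times M}$ is indistinguishable from one in which a uniformly chosen $k\times k'$ submatrix has been filled with ones.
\end{condition}
We call these the null and planted cases. This is the bipartite assumption of \cite{BB}, in the form of vanishing advantage and with both sides polynomially below the square root. We also use the detection boundary for sparse Gaussian means \cite{Ing,DJ},
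\begin{equation}\label{rg}
r(\gamma)=\begin{cases}(1-\sqrt\gamma)^2,&0<\gamma\le1/4,\\ 1/2-\gamma,&1/4<\gamma<1/2.\end{cases}
\end{equation}
It is continuous, and $r(\gamma)\to1$ as $\gamma\to0$.

\subsection{Preliminary lemmas}
The first lemma turns one biclique into spiked matrices of several sizes whose hidden vectors agree.

\begin{lemma}[Spiked matrices from a biclique]\label{lem-spike}
Fix integers $L$ and $d_0$, and let $H=8d_0$ and $\eps_0=1/(80d_0)$. Let $N_l=m^{d_l}$ with integers $1\le d_l\le d_0$, $l\le L$. A randomized polynomial-time map sends the matrix of Condition \ref{c3} to matrices $B_{il}\in\R^{N_i\times N_l}$, $i<l\le L$, whose joint law is within $o(1)$ in total variation of the following.

In the null case, the $B_{il}$ are independent and standard Gaussian. In the planted case, given the set $I_0$ of planted rows, the matrices $B_{il}-\nu_{il}z_iz_l^T$ are independent and standard Gaussian. Here $z_l=(\mathbf 1_{I_0}/\sqrt k)^{\otimes d_l}$ is a unit vector with $k_l=k^{d_l}$ equal positive entries, the $\nu_{il}$ are known, and for large $m$,
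\begin{equation}\label{nu}
\nu_{il}\ge(N_iN_l/m)^{1/4},\qquad m^{-1/4}\sqrt{N_l}\le k_l\le\sqrt{N_l}.
\end{equation}
\end{lemma}

The second lemma produces a direction of small variance from a recursion in which every innovation has unit variance.

\begin{lemma}[Triangular recursion]\label{lem-tri}
Let $\kappa>1$ and $v_l=\sqrt{(\kappa-1)\kappa^{-l}}$ for $l\le L$. With independent standard normal $\xi_l$, define
\[
\chi_l=\xi_l-\kappa^{l-1}v_l\sum_{i<l}v_i\chi_i .
\]
Then $\Cov(\chi)=\kappa(I-vv^T)$. This matrix has eigenvalue $\kappa^{1-L}$ along $v$ and eigenvalue $\kappa$ on the orthogonal complement.
\end{lemma}

The third is a version of the lower bound in \cite{Ing}.

\begin{lemma}[Hiding a mean shift]\label{lem-shift}
Fix $\gamma'\in(0,1/2)$ and $0<r'<r(\gamma')$. Take at most $p^{\gamma'}$ independent standard Gaussian vectors of dimension $Q\ge p^{1-\gamma'}/2$. In each, add a number of absolute value at most $\sqrt{2r'\log p}$ to one uniformly chosen coordinate. The joint law changes by $o(1)$ in total variation.
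\end{lemma}

\subsection{Illustrations of the two bounds}
\emph{The upper bound.} After screening, the pair of correlations of an omitted covariate with the score and the residual lies essentially in a disk of radius $\sqrt{2\log p/n}$. Let $B$ be the bias in units of $\hat\sig/\hat\tau$, and let $q$ be the fraction of residual variance due to omitted signals. Both are linear in the same omitted coefficients, and one application of the Cauchy--Schwarz inequality gives
\begin{equation}\label{circle}
B^2+q^2\le tq .
\end{equation}
Hence $|B|\le t/2$ and $q\le t$, so $\hat\sig^2\le\sig^2/(1-t)$. Together these give the length $\ell(t)$.

\emph{The lower bound.} Let $x_1$ and $y$ be independent standard normal variables, let $\mathbf u$ be a flat $s$-sparse unit vector, and let
\begin{equation}\label{hard}
x_{-1}=\sqrt{\omega q}\,(y-ax_1)\,\mathbf u+N(0,\Gamma),\qquad \Gamma\mathbf u=\omega(1-q)\mathbf u,
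\end{equation}
with $\omega\approx\Cmin$. Regressing $y$ on $x$ gives $\beta_1=aq$ and $\sig^2=1-q$. As in \cite{CG}, the first term of \eqref{hard} is hidden among the chance correlations. This works when $(1+a^2)q<t$, which is \eqref{circle} with $B=aq$.

The difficulty is to generate noise with small variance along $\mathbf u$ without knowing $\mathbf u$. Let $U_1$ be an $n\times N_1$ Gaussian matrix with $n\le N_1$. The product $U_1B_{12}/\sqrt{N_1}$ consists of noise of unit order and a copy of the unknown vector $U_1z_1$, placed along $z_2$ with gain about $(N_2/N_1)^{1/4}$. The gain is large if $N_2\gg N_1$. A chain of blocks of increasing dimension can therefore carry out the recursion of Lemma \ref{lem-tri} on hidden coordinates, each block cancelling part of the noise of the earlier ones. The recursion preserves the determinant, so the small eigenvalue must be balanced by larger ones. With many blocks, these are only slightly larger than one.

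\subsection{Main theorems}

\begin{theorem}[A regression hidden in pure noise]\label{thm-hide}
Assume Condition \ref{c3}. Fix $\omega\in(0,1)$, $a\in[-1,1]$, $\delta>0$, $\gamma\in(0,1/2)$ and an integer $L\ge2$. Let $q=q_s\in(0,1)$. Suppose that $p\le s^{O(1)}$, $n\ge s$, and
\begin{equation}\label{range}
\sqrt n\le(1-q)^2s^{1-\delta},\qquad s\sqrt n\le p^\gamma,\qquad \limsup\frac{(1+a^2)\,\omega qn}{2s\log p}<r(\gamma).
\end{equation}
Let $\kappa=\{\omega(1-q)\}^{-1/(L-1)}$. There is a prior on the parameters of \eqref{lm} under which $(X,y)$ is indistinguishable from a standard Gaussian $n\times(p+1)$ matrix. On its support, $(x_1,y)$ has identity covariance and
\begin{gather*}
\beta_1=aq,\qquad \sig^2=1-q,\qquad \tau^2=\frac1{1+a^2q},\qquad |S|\le s,\qquad \min_{j\in S}|\beta_j|\ge\sqrt{q/s},\\
\max_j\Sig_{jj}\le1+o(1),\qquad \Cov(x_{-1}\mid x_1)\succeq\omega I,\qquad \Cov(x_{-1})\preceq\max\{\kappa,\omega(1+a^2q)\}I .
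\end{gather*}
The covariates outside $S^+$ are independent of those in $S^+$.
\end{theorem}

For example, take $a=0$, fix $q$ and $\omega$ close to one, and then take $L$ large and $\gamma$ small. All eigenvalues of $\Sig$ are then close to one, and the signal-to-noise ratio $q/(1-q)$ is as large as we like. Yet for $n\le(2-\eps)s\log p$, no efficiently computable linear predictor has nonvanishing correlation with a new response. Otherwise, checking it on $\lceil\sqrt n\,\rceil$ further rows would distinguish the data from noise.

\begin{theorem}[The optimal length in polynomial time]\label{thm-length}
Suppose that $t\to t_0\in[0,1)$ and $t\sqrt n\to\infty$.
\begin{enumerate}
\item[(i)] Use the procedure of Section \ref{sec21} if $t_0>0$ and that of Section \ref{sec22} if $t_0=0$. For every $\eps>0$ there is $\eta>0$ such that, with high probability over $\Xi(s)$, the interval contains $\beta_1$ and has length at most $(1+\eps)\ell(t)\sig/\tau$.
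\item[(ii)] Assume Condition \ref{c3}, $\Cmax\ge2$ and $K>1/(1-t_0)$. Suppose that $p\le s^{O(1)}$, $n\le s^{2-\delta}$ and $s\sqrt n\le p^\gamma$ for fixed $\delta>0$ and $\gamma\in(0,1/2)$. Let $\mathrm{CI}$ be any polynomial-time interval with $\liminf\inf_{\Xi(s)}\P(\beta_1\in\mathrm{CI})\ge1-\alpha$. Then, for every $0<r'<r(\gamma)$,
\[
\liminf\ \sup_{\Xi(s)}\P\big\{|\mathrm{CI}|\ge\ell(r't)\,\sig/\tau\big\}\ge1-2\alpha .
\]
\end{enumerate}
\end{theorem}

We next consider strong signals. The \emph{oracle interval} is the usual interval for $\beta_1$, with known $\sig$, from least squares on $S^+$. It has exact coverage, and its length is $O_P\{\sig/(\tau\sqrt n)\}$ when $n\ge2s+2$.

\begin{theorem}[Strong signals]\label{thm-strong}
\mbox{}
\begin{enumerate}
\item[(i)] Suppose that $\limsup t<1$ and $R\ge R_0$, where $R_0$ depends only on $\Cmin$ and $\limsup t$. A polynomial-time procedure returns the oracle interval with high probability over $\Xi_+(s,R)$, whatever the value of $\Cmax$.
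\item[(ii)] Assume Condition \ref{c3}. Fix $\delta>0$ and $\gamma\in(0,1/2)$. Suppose that $p\le s^{O(1)}$, $n\ge s$, $s\sqrt n\le p^\gamma$, $2\le R\le s^{1/4-\delta}$ and $\Cmax\ge R^\delta$. If $\liminf r(\gamma)t>1$, there is $c>0$ such that every polynomial-time estimator satisfies
\[
\liminf\ \sup_{\Xi_+(s,R)}\P\big\{|\hat\beta_1-\beta_1|\ge c\sqrt R\,\sig/\tau\big\}\ge1/2 .
\]
\end{enumerate}
\end{theorem}

Part (i) uses multi-stage convex relaxation \cite{TZ}; our only addition is to track the constant in the sample size. For fixed $R$, part (ii) applies to every $\Cmax>1$. Its hard instances satisfy the irrepresentable condition with constant zero.

\subsection{When computation is not restricted}
The following result uses standard best subset arguments. It shows that the preceding lower bounds are not statistical.

\begin{theorem}[Exhaustive search]\label{thm-it}
\mbox{}
\begin{enumerate}
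\item[(i)] If $t\to0$ and $t\sqrt n\to\infty$, there is an interval which, with high probability over $\Xi(s)$, contains $\beta_1$ and has length at most $C\sqrt K(\sig/\tau)s\log p/n$. Here $C$ is an absolute constant.
\item[(ii)] There is $R_1$ depending only on $\Cmin$ such that, if $R_1\le R\le p$ and $n\ge16s\log p/\log R$, some procedure returns the oracle interval with high probability over $\Xi_+(s,R)$.
\end{enumerate}
\end{theorem}

For instance, let $p=s^A$ with $A>3$, $R=s^{1/5}$ and $\Cmax=s^{\delta}$. Root-$n$ inference is then possible with $n=80As$. Under Condition \ref{c3}, no efficient estimator is consistent until $n$ is of order $s\log p$.

\section{Discussion}\label{sec4}
The quantity $t$ in \eqref{t} governs efficient inference on one coefficient. With arbitrary signals, the best length is $\ell(t)$. With strong signals, the bias can be removed entirely for $t<1$, while for $t>1$ efficient inference fails.

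Several questions remain. Our constants match only as $\gamma\to0$, and our lower bounds do not cover $s\sqrt n\ge\sqrt p$. The hard designs are nearly but not exactly isotropic, so the conjecture in \cite{GZ} for $\Sig=I$ is not settled here. We have not derived the lower bounds from the ordinary planted clique conjecture, since the reduction relies on the unbalanced sides of the bipartite graph. Finally, the procedures of Section \ref{sec2} were designed for asymptotic sharpness, and we have not studied them numerically.

\section{Proofs of main theorems}\label{sec5}

\subsection{Proof of Theorem \ref{thm-hide}}
\emph{Step 1: dimensions.} Choose $0<\zeta<\delta/(2L)$ so small that $\gamma'=\gamma+3L\zeta<1/2$ and the last condition in \eqref{range} holds with $r(\gamma')$. Let $m=\lceil s^\zeta\rceil$. Let $d_1$ and $h$ be the least integers with $m^{d_1}\ge n$ and $m^h\ge\kappa^2m^2$, and put $d_l=d_1+(l-1)h$. Since $n$ and $\kappa$ are at most polynomial in $s$, the $d_l$ are bounded. Hence Lemma \ref{lem-spike} applies, with
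\begin{equation}\label{dims}
n\kappa^{2(l-1)}\le N_l\le n\kappa^{2(l-1)}m^{3L}.
\end{equation}
We may assume that the $B_{il}$ have exactly the laws stated there.

Let $v$ be as in Lemma \ref{lem-tri} and $b=v/\|v\|$, so that $\kappa^{1-l}/L\le b_l^2\le\kappa^{1-l}$. Put $c_l=\lfloor sb_l^2/k_l\rfloor$ and $s_l=c_lk_l$. By \eqref{nu}, \eqref{range} and \eqref{dims},
\[
\frac{sb_l^2}{k_l}\ge\frac{s\,\omega^2(1-q)^2}{L\sqrt n\,m^{3L/2}}\to\infty .
\]
Therefore $s_l=(1-o(1))sb_l^2$ and $s_l\le sb_l^2$. Moreover, for large $s$,
\begin{equation}\label{P0}
P_0:=\sum_lc_lN_l\le\sum_ls\kappa^{1-l}m^{1/4}\sqrt{N_l}\le Ls\sqrt n\,m^{2L}\le p^{\gamma'} .
\end{equation}

\emph{Step 2: the chain.} Draw a standard Gaussian $U_1\in\R^{n\times N_1}$. For $l=2,\dots,L$, let $\gamma_{li}=-\kappa^{l-1}v_lv_i/\nu_{il}$ and $A_l=\sum_{i<l}\gamma_{li}^2U_iU_i^T$. If $\|A_l\|\ge1$, stop with an arbitrary output. Otherwise let $D_l$ be a Cholesky factor of $I_n-A_l$, draw a standard Gaussian $W_l\in\R^{n\times N_l}$, and set
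\[
U_l=\sum_{i<l}\gamma_{li}U_iB_{il}+D_lW_l .
\]
The noise in the $B_{il}$ is independent of $U_1,\dots,U_{l-1}$. Given these matrices, the noise in $U_l$ has independent columns with covariance $A_l+D_lD_l^T=I_n$. So, until it stops, the process in the planted case has the law of
\begin{equation}\label{ideal}
U_l=G_l-\kappa^{l-1}v_l\Big(\sum_{i<l}v_iU_iz_i\Big)z_l^T,
\end{equation}
with independent standard Gaussian $G_l$. In the null case the second term is absent.

In \eqref{ideal}, the rows of $(U_1,\dots,U_L)$ are independent and identically distributed. Their coordinates along $z_1,\dots,z_L$ follow Lemma \ref{lem-tri}, and their orthogonal components are independent standard normal. By \eqref{dims}, $\|U_i\|=O(\sqrt{N_i})$ with high probability in both cases. Since $\kappa^{l-1}v_lv_i\le\kappa^{(l-i)/2}$, \eqref{nu} gives
\[
\|\gamma_{li}U_i\|\le Cm^{1/4}\kappa^{(l-i)/2}(N_i/N_l)^{1/4}=Cm^{1/4}(\kappa^2m^{-h})^{(l-i)/4}\le Cm^{-1/4}.
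\]
Thus the process stops with probability $o(1)$, and we may work with \eqref{ideal}.

\emph{Step 3: flattening.} Replace each column $U$ of $U_l$ by the $c_l$ columns
\begin{equation}\label{split}
U/\sqrt{c_l}+W^{(i)}-\bar W,\qquad i=1,\dots,c_l,
\end{equation}
where the $W^{(i)}$ are fresh standard Gaussian vectors with average $\bar W$. This embeds each row isometrically in $\R^{P_0}$ and fills the orthogonal complement with standard noise.

In the null case the result is standard Gaussian. In the planted case, $z_l$ is carried to a unit vector $\tilde z_l$ with $s_l$ entries equal to $s_l^{-1/2}$. Put $\mathbf u=\sum_lb_l\tilde z_l$. It has at most $s$ nonzero entries, all between $s^{-1/2}$ and $(1+o(1))s^{-1/2}$. By Lemma \ref{lem-tri}, the rows have a covariance $\Gamma$ with $\Gamma\mathbf u=\omega(1-q)\mathbf u$, and the other eigenvalues of $\Gamma$ are $1$ and $\kappa$. The columns outside the support of $\mathbf u$ are standard Gaussian and independent of all the others.

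\emph{Step 4: the response.} Draw independent standard Gaussian $X_1,y\in\R^n$. Add the vector
\[
\sqrt{\omega q}\,b_ls_l^{-1/2}(y-aX_1)
\]
to \emph{every} column coming from block $l$. Give each of the $P_0$ columns its own group of $Q=\lfloor(p-1)/P_0\rfloor$ positions in $\{2,\dots,p\}$, and put it at a uniformly chosen position in that group. Fill all remaining positions with independent standard Gaussian columns. This defines $(X,y)$ in time polynomial in $m$, without knowledge of the biclique.

Condition on $X_1$ and $y$. Each added vector shifts only the component of its column along $y-aX_1$. With high probability, its squared norm is at most $(1+o(1))(1+a^2)\omega qn/s$. By \eqref{range}, \eqref{P0} and Lemma \ref{lem-shift}, we may therefore delete the shifts of all independent standard Gaussian columns, at a cost of $o(1)$ in total variation.

In the null case this deletes every shift and leaves a standard Gaussian matrix. In the planted case it deletes the shifts outside the support of $\mathbf u$. Given the biclique and the positions, what remains is an i.i.d.\ sample from \eqref{hard}. This defines the prior, and Condition \ref{c3} gives indistinguishability.

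\emph{Step 5: the parameters.} Let $\mathbf c=\sqrt{\omega q}\,\mathbf u$. In \eqref{hard}, $\Cov(x_{-1}\mid x_1)=\Gamma+\mathbf c\mathbf c^T$ has eigenvalue $\omega$ along $\mathbf u$. The matrix $\Cov(x_{-1})$ has eigenvalue $\omega(1+a^2q)$ there. The other eigenvalues of both are $1$ and $\kappa$. Gaussian conditioning gives
\[
\E(y\mid x)=\omega^{-1}\mathbf c^T(x_{-1}+a\mathbf cx_1)=aqx_1+\sqrt{q/\omega}\,\mathbf u^Tx_{-1},\qquad \Var(y\mid x)=1-q .
\]
Since $\Cov(x_{-1},x_1)=-a\mathbf c$, we have $\tau^2=1-a^2q/(1+a^2q)$. Finally,
\[
\Sig_{jj}\le1+O(\kappa/\min_ls_l)=1+O\{s^{-1}(1-q)^{-2}\}=1+o(1).\qquad\square
\]

\subsection{Proofs of Theorem \ref{thm-length}(ii) and Theorem \ref{thm-strong}(ii)}
In both proofs we take $\omega$ slightly larger than $\Cmin$ and multiply $x_{-1}$ by $\sqrt{\Cmin/\omega}$. This ensures the diagonal and lower eigenvalue bounds of Condition \ref{c1}. It enlarges the nuisance coefficients and leaves $\beta_1$, $\sig$ and $\tau$ unchanged.

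For Theorem \ref{thm-length}(ii), let $t'=r't$ and choose $\omega$ with $r'\omega/\Cmin<r(\gamma)$. Apply Theorem \ref{thm-hide} three times, with
\[
(q,a)=(t'/2,1),\qquad(t'/2,-1),\qquad(t',0),
\]
and with $L$ so large that $\kappa\le2$. In each case $(1+a^2)q=t'$, so \eqref{range} holds with a smaller $\delta$. Also $(\sig\tau)^{-2}=1+t'/(1-q)\le1/(1-t')\le K$ for large $s$. Hence all three priors are supported on $\Xi(s)$.

The three mixtures are mutually indistinguishable. Under the first, $\mathrm{CI}$ contains $t'/2$ with probability at least $1-\alpha-o(1)$. Under the second, the same holds for $-t'/2$. Both events are polynomial-time tests, so both have probability at least $1-\alpha-o(1)$ under the third. There $\sig/\tau=\sqrt{1-t'}$, and thus $|\mathrm{CI}|\ge t'=\ell(t')\sig/\tau$ with probability at least $1-2\alpha-o(1)$.

For Theorem \ref{thm-strong}(ii), let $q=R/(1+R)$. Choose $\omega$ and a constant $a>0$ such that $(1+a^2)\omega\le1$ and $(1+a^2)\omega/\Cmin<\liminf r(\gamma)t$. Choose $L$ such that $\kappa\le R^\delta$ for all $R\ge2$. Here $n\le s^{1+o(1)}$, so \eqref{range} holds.

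After rescaling $y$ to the prescribed $\sig$, the priors for $a$ and $-a$ are supported on $\Xi_+(s,R)$ and are indistinguishable. Under them, $\beta_1$ has opposite signs and
\[
|\beta_1|\tau/\sig=aR/\sqrt{(1+R)(1+a^2q)}\ge a\sqrt R/2 .
\]
The sign of $\hat\beta_1$ is a polynomial-time test, so it is wrong with probability at least $1/2-o(1)$ under one of the two. \qed

\subsection{Proof of Theorem \ref{thm-length}(i)}
A union bound over all sets of size $O(s)$ would lose the constant. The next lemma confines the screening to a much smaller family.

\begin{lemma}\label{lem-family}
Let $s\log p=O(n)$ and $\sum_je^{-u_j^2/2}\le1$. Let $T_0$ be fixed with $|T_0|\le s$, and let $T_{i+1}=T_i\cup V(T_i)$. Suppose that every fixed $T\supseteq T_0$ of size $O(s)$ admits a fixed set $\mathcal P(T)$ of size $O(s)$ and a centered Gaussian family $(g_j)$ in $\R$ or $\R^2$ such that, uniformly in $T$:
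\begin{enumerate}
\item[(a)] $\Cov(g_j)\preceq I$, and any $s$ of the $g_j$ have joint covariance of norm $O(1)$;
\item[(b)] $V(T)\subseteq\mathcal P(T)\cup\{j:\|g_j\|>u_j+\eta u\}$ with probability at least $1-e^{-cn}$.
\end{enumerate}
Then, for every fixed $J$, there is a fixed family $\mathcal T$ of $\exp\{o(s\log p)\}$ sets of size $O(s)$ that contains $T_0,\dots,T_J$ with high probability.
\end{lemma}

\begin{proof}
Suppose that $T_i$ lies in such a family. For a member $T$, let
\[
F=\max_{|I|\le s}\Big\{\sum_{j\in I}(\|g_j\|-u_j)_+^2\Big\}^{1/2}.
\]
Since $\P(\|g_j\|>x)\le e^{-x^2/2}$, we have $\E F^2\le2\sum_je^{-u_j^2/2}\le2$. By (a), $F$ is an $O(1)$-Lipschitz function of a standard Gaussian vector. Gaussian concentration and a union bound give $F^2=o(s\log p)$ for all members at once. Hence only $o(s)$ indices have $\|g_j\|>u_j+\eta u$. By (b), each member has at most $2^{O(s)}p^{o(s)}$ possible successors, all of size $O(s)$. Induction on $i$ completes the proof.
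\end{proof}

Write $v_T=\|P_{T^+}^\perp X\beta\|^2/n$, and note that $su^2=\Cmin nt$.

\emph{Step 1: the hypotheses of Lemma \ref{lem-family}.} Suppose first that $t_0>0$, and fix $T$. Let $e\in\R^2$ be the population residual of $(x_1,y)$ given $x_T$, standardized to have identity covariance. Let $\tilde E\in\R^{n\times2}$ be its sample, and let $\bar\rho_j=\E(x_je)$. Then $\sum_{j\ge2}\|\bar\rho_j\|^2\le2\Cmax$. We can write
\[
X_j=X_T\theta_j+\tilde E\bar\rho_j+W_j,
\]
where $W$ is independent of $(X_T,X_1,y)$ and has independent Gaussian rows with covariance at most $\Cov(x_{-1})$. The matrix $E_T=(w_T,r_T/\|r_T\|)$ has orthonormal columns orthogonal to $X_T$. Hence $\rho_j(T)=E_T^T\tilde E\bar\rho_j+g_j$, where $g_j=E_T^TW_j$ satisfies (a). Since $\|\tilde E\|\le2\sqrt n$ with probability $1-e^{-cn}$, (b) holds with $\mathcal P(T)=\{j:\sqrt n\|\bar\rho_j\|>\eta u\}$. This set has size $O(n/u^2)=O(s)$.

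Now suppose that $t_0=0$. We use two published facts.
\begin{itemize}
\item With high probability \cite{RWY},
\begin{equation}\label{re}
\|X_{-1}h\|/\sqrt n\ge\tfrac14\sqrt{\Cmin}\,\|h\|-9\sqrt{(\log p)/n}\,\|h\|_1\qquad\text{for all }h .
\end{equation}
\item Under such a bound and $s\log p=o(n)$, the scaled Lasso with penalty level a large enough multiple of $\sqrt{(\log p)/n}$ has $\ell_2$ error $O(\sig\sqrt{s\log p/n})$ and $\hat\sig/\sig\to1$ \cite{SZ}.
\end{itemize}
They apply to the held-out sample after $X_1$ is projected out. Since $t\to0$, the sample Gram matrices of all sets of $O(s)$ columns are within a factor $1\pm o(1)$ of their expectations. It follows that $v_T\le v_{T_0}=O(\sig^2t)$ for $T\supseteq T_0$.

Condition on the held-out sample and on $X$, on the event where these statements hold. This fixes $T_0$, $z$ and the $u_j$. Let $g_j=X_j^TP^\perp_{T^+}\eps/\{\sig\max(\|X_j\|,\sqrt n)\}$, which satisfies (a). Then
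\[
\rho_j(T)=X_j^TP^\perp_{T^+}X\beta/(\hat\sig\sqrt n)+(1+o(1))g_j .
\]
Let $\mathcal P(T)$ be the set where the first term exceeds $\eta u$ in absolute value. Over any set of $O(s)$ indices, the squares of the first term sum to at most $2\Cmax nv_{T_0}/\hat\sig^2=O(su^2)$. Hence $|\mathcal P(T)|=O(s)$. Since $u_j\le2u$, (b) holds.

In both cases, a union bound over $\mathcal T$ shows that, with high probability, every $T\in\mathcal T$ satisfies
\begin{equation}\label{iso}
\|Xh\|^2=(1+o(1))\,n\,h^T\Sig h\ \text{ for all $h$ supported on }T^+\cup S,\qquad\|P_{T^+\cup S}\,\eps\|^2=o(\sig^2nt).
\end{equation}

\emph{Step 2: the screening stops after boundedly many rounds.} Let $V=V(T)$ be added in some round. By \eqref{iso}, $\|X_V\|^2\le2\Cmax n$.

If $t_0>0$, let $\Psi(T)$ be the log-determinant of $(X_1,y)^TP_T^\perp(X_1,y)/n$. By \eqref{iso} and Condition \ref{c2}, its values on $\mathcal T$ lie in an interval of length $\log K+o(1)$. The round decreases it by
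\[
-\log\det(I-E_T^TP_{T\cup V}E_T)\ge\frac{\sum_{j\in V}\|\rho_j(T)\|^2}{\|X_V\|^2}\ge\frac{\eta^2\Cmin t}{2\Cmax}.
\]
If $t_0=0$, then $\|r_T\|^2=\|\eps\|^2+nv_T+o(\sig^2nt)$ with $0\le v_T\le v_{T_0}=O(\sig^2t)$. The round decreases $\|r_T\|^2$ by at least
\[
\|X_V^Tr_T\|^2/\|X_V\|^2\ge\eta^2\hat\sig^2\Cmin nt/(2\Cmax).
\]
In either case the number of rounds is bounded by a constant that does not depend on $J$. Taking $J$ larger than this constant, the final $T$ belongs to $\mathcal T$.

\emph{Step 3: properties of the final score.} Let $t_\eta=(1+6\eta)^2t$. We claim that $\hat\tau\ge(1-o(1))\tau$, that $\langle w,\eps\rangle=o(\sig t\sqrt n)$, and that
\begin{equation}\label{energy}
\sum_{j\in S}\Big\{\langle w,X_j\rangle^2+\frac{\langle r_T,X_j\rangle^2}{n\hat\sig^2}\Big\}\le(1+6\eta)^2su^2=\Cmin nt_\eta .
\end{equation}
If $t_0>0$, these follow from \eqref{iso} and the stopping rule.

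Let $t_0=0$, and put $\xi=X_1-\E(X_1\mid X_{-1})$. It is independent of $X_{-1}$, so the unit vector $\xi/\|\xi\|$ has $\E\sum_j\pi_j\le p^{-\eta}\sqrt{1+1/\eta}$. This vector is therefore feasible for \eqref{score} with high probability, which gives $\langle z,X_1\rangle\ge(1-o(1))\tau\sqrt n$.

Next, for every $h\in\R^{p-1}$ and $|T|=O(s)$,
\[
|\langle z,X_Th_T\rangle|\le2u\|h_T\|_1\le\eta u\|h_{T^c}\|_1+C\sqrt t\,\|X_{-1}h\| .
\]
The second inequality is trivial if $\eta\|h_{T^c}\|_1\ge2\|h_T\|_1$, and otherwise follows from \eqref{re}. By the separating hyperplane theorem, $\Delta_T$ exists and $\|\Delta_T\|\le C\sqrt t$. As $\Var(x_1)\le K\tau^2$, the claim on $\hat\tau$ follows.

For fixed $T$, the vectors $z$ and $\Delta_T$ depend only on $X$. A union bound over $\mathcal T$ gives
\[
\langle w,\eps\rangle=O_P(\sig)+\sqrt t\cdot o(\sig\sqrt{nt})=o(\sig t\sqrt n).
\]
Finally, \eqref{energy} follows from \eqref{disk}, the constraints on $\Delta_T$, the stopping rule and the triangle inequality.

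\emph{Step 4: coverage and length.} If $t_0>0$, then \eqref{iso} gives $\hat\sig^2=(1+o(1))(\sig^2+v_T)$. The same holds if $t_0=0$, since then $v_T=o(\sig^2)$. Define
\[
B=\frac{\sum_{j\in S\setminus T}\beta_j\langle w,X_j\rangle}{\hat\sig\sqrt n},\qquad
q'=\frac{\sum_{j\in S\setminus T}\beta_j\langle r_T,X_j\rangle}{n\hat\sig^2},\qquad q=\frac{v_T}{\hat\sig^2}.
\]
Since $w\perp X_T$, the center of \eqref{ci} equals $\beta_1+\{B+o(t)\}\hat\sig/\hat\tau$. Since $r_T\perp X_{T^+}$, we have $q'=\langle r_T,X\beta\rangle/(n\hat\sig^2)$, which is $q+o(\sqrt{tq})$ by \eqref{iso}. Condition \ref{c1} and \eqref{iso} also give $v_T\ge(1-o(1))\Cmin\|\beta_{S\setminus T}\|^2$. By the Cauchy--Schwarz inequality and \eqref{energy},
\[
B^2+q'^2\le\Cmin t_\eta\|\beta_{S\setminus T}\|^2/\hat\sig^2\le(1+o(1))\,t_\eta q .
\]
Thus $q\le t_\eta+o(t)$ and $B^2\le q(t_\eta-q)+o(t^2)\le t_\eta^2/4+o(t^2)$. The second bound proves coverage. The first gives $\hat\sig^2\le(1+o(1))\sig^2/(1-t_\eta)$ when $\eta$ is small enough that $\limsup t_\eta<1$. The length is therefore at most
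\[
(1+o(1))\,\frac{(1+7\eta)^2t}{\sqrt{1-t_\eta}}\cdot\frac\sig\tau .
\]
Setting aside observations increases $t$ by a factor of at most $1/(1-\eta)$. Choosing $\eta$ small finishes the proof. \qed

\appendix
\section{Proofs of the remaining results in Section \ref{sec3}}

\subsection{Proof of Lemma \ref{lem-spike}}
We begin with two standard devices, Gaussianization and cloning \cite{MW,BBH}. Let $\phi$ be the standard normal density and $\mu=1/\log m$. Let $f_1$ be the density of $N(\mu,1)$ conditioned to be at most $\log(3/2)/\mu$. For large $m$ we have $f_1\le2\phi$, so $f_0=2\phi-f_1$ is a density. Replace each one of the matrix by a draw from $f_1$ and each zero by a draw from $f_0$. Unplanted entries become exactly $N(0,1)$, and each planted entry is within $\exp(-c\log^2m)$ of $N(\mu,1)$ in total variation.

Let $J=\sum_{i<l}(d_i+d_l)$, which is bounded. The operation \eqref{split}, with $J$ in place of $c_l$, yields $J$ matrices that are independent given the biclique. They have standard noise, and mean $\mu/\sqrt J$ on the biclique.

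For each pair $i<l$, take $d=d_i+d_l$ unused copies $G^{(1)},\dots,G^{(d)}$. For each column index $j\le M$, form the tensor $G^{(1)}_j\otimes\dots\otimes G^{(d)}_j$ and view it as an $N_i\times N_l$ matrix. Stack these over all pairs into a vector $Y_j$ of dimension $D\le L^2m^{2d_0}$. With a fresh standard Gaussian $W$, output
\[
(B_{il})=2^{-1/2}\Big(M^{-1/2}\sum_{j\le M}Y_j+W\Big).
\]
Given the biclique, the $Y_j$ are independent and $\E\|Y_j\|^4=O(D^2)$. For unplanted $j$, they have mean zero and identity covariance.

For every Borel set $\mathcal A$, the function $x\mapsto\P(x+W\in\mathcal A)$ has its first three directional derivatives bounded by an absolute constant. Lindeberg's replacement argument therefore exchanges the unplanted $Y_j$ for standard Gaussian vectors at a total variation cost $O(D^{3/2}M^{-1/2})$. Exchanging the $k'$ centered planted terms costs $O(\sqrt{Dk'/M})$, by the bound on the first derivative. Both costs vanish because $M=m^{8d_0}$.

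The mean of $B_{il}$ is $\nu_{il}z_iz_l^T$ with
\[
\nu_{il}=\frac{k'}{\sqrt{2M}}\Big(\frac{\mu}{\sqrt J}\Big)^dk^{d/2}\ge m^{d/4-\eps_0(H+d_0)-o(1)}.
\]
Since $\eps_0(H+d_0)=9/80<1/4$, both parts of \eqref{nu} follow. \qed

\subsection{Proof of Lemma \ref{lem-tri}}
We have $\sum_{i\le l}v_i^2=1-\kappa^{-l}$, which gives the eigenvalues. Let $\chi\sim N(0,\kappa(I-vv^T))$. The leading $l\times l$ block of its covariance has determinant $\kappa^l\kappa^{-l}=1$. Hence each $\chi_l$ has conditional variance one given its predecessors. The vector $v_{<l}$ is an eigenvector of the leading block of size $l-1$, with eigenvalue $\kappa^{2-l}$. Also $\Cov(\chi_{<l},\chi_l)=-\kappa v_lv_{<l}$. The regression coefficients of $\chi_l$ on $\chi_{<l}$ are therefore $-\kappa^{l-1}v_lv_{<l}$, as in the recursion. \qed

\subsection{Proof of Lemma \ref{lem-shift}}
For one vector with shift $\mu$, the likelihood ratio is $\mathcal L=Q^{-1}\sum_{i\le Q}e^{\mu g_i-\mu^2/2}$. Let $\theta=\min\{2,1/(1-\sqrt{\gamma'})\}$. For independent centered variables, $\E|\sum_i\xi_i|^\theta\le2\sum_i\E|\xi_i|^\theta$ \cite{vBE}. Hence
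\[
\E(\sqrt{\mathcal L}-1)^2\le\E|\mathcal L-1|^\theta\le4\big(e^{\theta\mu^2/2}/Q\big)^{\theta-1}.
\]
The squared Hellinger distance is subadditive over products, so in total it is $O(p^{\theta\gamma'+(\theta-1)(\theta r'-1)})$. The exponent is negative exactly when $r'<r(\gamma')$. \qed

\subsection{Proof of Theorem \ref{thm-strong}(i)}
Take $\sig=1$, $A=S^+$ and $\vartheta=\sqrt{R/s}$. Choose $\eta>0$ with $(1+\eta)\sqrt t\le1-2\eta$ for large $s$. Let $\lambda_0=2\sqrt{(\log p)/n}$ and $\lambda=(1+1/\eta)\lambda_0$. Starting from $T=\{1\}$, repeat $\lceil\log_2s\rceil+1$ times:
\[
b\in\arg\min\Big\{\frac{\|y-Xb\|^2}{2n}+\lambda\|b_{T^c}\|_1\Big\},\qquad T\leftarrow T'=\{1\}\cup\{j:|b_j|>\vartheta/2\}.
\]
Let $\beta^o$ be the least squares estimator on $A$. Gaussian tail bounds give, with high probability, $\|X^T(y-X\beta^o)\|_\infty\le n\lambda_0$. They also give $\max_{j\ge2}|\beta_j^o-\beta_j|\le C\sqrt{(\log p)/(\Cmin n)}\le\vartheta/4$ for large $R$.

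Consider the cone $\mathcal K=\{h:\|h_{A^c}\|_1\le(1+\eta)\sqrt s\|h_{-1}\|\}$. Condition \ref{c1} gives $h^T\Sig h\ge\Cmin\|h_{-1}\|^2$. Split a standard Gaussian vector into its projection on $\Sig^{1/2}\R^A$ and the remainder. This bounds the Gaussian width of the unit vectors of $\Sig^{1/2}\mathcal K$ by
\[
\sqrt{s+1}+(1+\eta)\sqrt{2s\log(2p)/\Cmin}\le(1-2\eta+o(1))\sqrt n .
\]
Gordon's theorem \cite{Gor} says that, for a standard Gaussian matrix $G$ with $n$ rows and a set of unit vectors $e$ of width $\varpi$, $\inf_e\|Ge\|\ge\sqrt{n-1}-\varpi-x$ with probability at least $1-e^{-x^2/2}$. So, with high probability, $\|Xh\|^2\ge\eta^2\Cmin n\|h_{-1}\|^2$ on $\mathcal K$.

Suppose that $|T\triangle A|\le s$, and let $h=b-\beta^o$. Optimality of $b$ and $X_A^T(y-X\beta^o)=0$ give
\[
\frac{\|Xh\|^2}{2n}+(\lambda-\lambda_0)\|h_{A^c}\|_1\le\lambda\|h_{T\triangle A}\|_1 .
\]
Thus $h\in\mathcal K$ and $\|h_{-1}\|\le2\lambda\sqrt{|T\triangle A|}/(\eta^2\Cmin)$. Every $j\in T'\triangle A$ has $|h_j|\ge\vartheta/4$, and $\lambda^2\le8\Cmin/(\eta^2s)$. Hence
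\[
|T'\triangle A|\le\frac{512}{\eta^6\Cmin R}\,|T\triangle A|\le\frac12|T\triangle A|
\]
for large $R$. The final set is therefore $A$. \qed

\subsection{Proof of Theorem \ref{thm-it}}
We use the bound $\P(\chi_j^2>6j\log p)\le(\sqrt2\,p^{-3/2})^j$, which survives a union over $p^j$ sets.

(i) Let $w$ maximize $\langle w,X_1\rangle$ subject to $\|w\|\le1$ and $\|P_Tw\|^2\le13s\log p/n$ for all $T\not\ni1$ with $|T|\le2s$. The vector $\xi/\|\xi\|$, with $\xi=X_1-\E(X_1\mid X_{-1})$, is feasible with high probability. Hence $\hat\tau=\langle w,X_1\rangle/\sqrt n\ge(1-o(1))\tau$.

Let $\tilde\beta$ be the least squares estimator with at most $s$ nonzero nuisance coefficients, and let $h=\tilde\beta-\beta$. The basic inequality and the chi-square bound give $\|Xh\|\le2\sig\sqrt{13s\log p}$. In particular, the residual standard deviation $\hat\sig$ is consistent.

The sample Gram matrices of all sets of $2s+1$ columns are within a factor $1\pm o(1)$ of their expectations. So $|h_1|\tau\sqrt n\le(1+o(1))\|Xh\|$, and Condition \ref{c2} gives $\|X_{-1}h_{-1}\|\le3\sqrt K\|Xh\|$. The debiased estimator based on $\tilde\beta$ and $w$ therefore has error
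\[
\frac{|\langle w,\eps-X_{-1}h_{-1}\rangle|}{\hat\tau\sqrt n}\le(78\sqrt K+o(1))\,\frac{\hat\sig}{\hat\tau}\cdot\frac{s\log p}{n}.
\]
The interval with half-length $80\sqrt K(\hat\sig/\hat\tau)s\log p/n$ has the stated properties.

(ii) Take $\sig=1$ and $A=S^+$. Minimize $\|P_T^\perp y\|^2+13|T|\log p$ over $T\ni1$ with $|T|\le s+1$. For $T\ne A$, let $f=|T\setminus A|$ and $g=|A\setminus T|$. With high probability, for all such $T$, both $\|(P_{T\cup A}-P_A)\eps\|^2$ and $\|(P_{T\cup A}-P_T)\eps\|^2$ are at most $6(f+g)\log p$. The criterion at $T$ then exceeds its value at $A$ by at least
\[
\tfrac12\|P_T^\perp X\beta\|^2+(f-25g)\log p .
\]
This is positive if $g=0$. If $g\ge1$, then $\|P_T^\perp X\beta\|^2$ is $\Var(x^T\beta\mid x_T)\ge\Cmin gR/s$ times a chi-square variable with at least $n/2$ degrees of freedom. Since $\P(\chi^2_d\le x)\le(ex/d)^{d/2}$ for $x\le d$, we get for large $R$
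\[
\P\big(\|P_T^\perp X\beta\|^2\le50g\log p\big)\le\Big(\frac{100e\,s\log p}{\Cmin Rn}\Big)^{n/4}\le R^{-n/8}\le p^{-2s}.
\]
There are at most $p^s$ sets $T$, so the minimizer is $A$ with high probability. \qed

\end{document}
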